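\documentclass[12pt,reqno]{amsart}

\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title[Axisymmetric flows with one-sided bounds]
{Rigidity of Axisymmetric Stationary Navier--Stokes Flows with One-Sided Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u$ be an axisymmetric stationary Navier--Stokes flow in $\R^3$ that has finite Dirichlet integral and vanishes at infinity, and let $r$ be the distance to the axis. We show that $u\equiv0$ whenever $ru^r$ is bounded from below, by any constant. This removes the smallness assumptions from a Liouville theorem of Chae and Weng. The same conclusion holds under either of the supercritical bounds $u^r\geq-M|x|^{-4/5}$ and $\omega^\theta\geq-Mr^{-9/5}$. Each hypothesis restricts one sign of one component, and nothing is assumed about the swirl. The main tool is a formula for the Dirichlet integral in terms of the meridional velocity alone. It is obtained by coupling the equations for the total head pressure and the angular momentum. For the vorticity criterion we also build approximate subsolutions of the adjoint drift operator from the stream function.
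\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Background}

A \emph{D-solution} is a smooth solution of
\begin{equation}\label{NS}
-\Delta u+(u\cdot\nabla)u+\nabla p=0,\qquad \divg u=0\qquad\text{in }\R^3
\end{equation}
such that
\begin{equation}\label{D}
\int_{\R^3}|\nabla u|^2\,dx<\infty,\qquad \lim_{|x|\to\infty}u(x)=0.
\end{equation}
This class comes from the work of Leray~\cite{Leray}. Whether every D-solution is zero is a long-standing question; see \cite[Remark X.9.4]{Galdi}. The answer is yes if $u\in L^{9/2}(\R^3)$, by a theorem of Galdi \cite[Theorem X.9.5]{Galdi}. It is also yes if the vorticity $\omega=\curl u$ is $o(|x|^{-5/3})$, by a theorem of Kozono, Terasawa, and Wakasugi~\cite{KTW}. Criteria involving only some components of $u$ were given recently by Vergara-Hermosilla~\cite{Vergara} and by Liu and Luo~\cite{LiuLuo}.

The question is open even for axisymmetric flows,
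\[
u=u^r(r,z)e_r+u^\theta(r,z)e_\theta+u^z(r,z)e_z ,
\]
where $(r,\theta,z)$ are cylindrical coordinates. The case of zero swirl, $u^\theta=0$, was settled by Koch, Nadirashvili, Seregin, and \v{S}ver\'ak~\cite{KNSS} and, by another method, by Korobkov, Pileckas, and Russo~\cite{KPR}. Flows with swirl are known to vanish if $|u|\leq C/r$, see~\cite{KNSS}. Wang~\cite{Wang} and Zhao~\cite{Zhao} relaxed this to $|u|\leq Cr^{-\alpha}$ with $\alpha>2/3$, or $|\omega|\leq Cr^{-\alpha}$ with $\alpha>5/3$. Further decay estimates and criteria are due to Wang and Yang~\cite{WangYang}.

The closest result to ours is due to Chae and Weng. It restricts only the flow towards the axis.

\begin{theorem}[Chae--Weng~\cite{ChaeWeng}]\label{thm:CW}
There is a universal constant $C_\sharp>0$ such that every axisymmetric D-solution with
\[
\bigl\|r^{-1}u^r\,\mathbf 1_{\{u^r<-1/r\}}\bigr\|_{L^{3/2}(\R^3)}<C_\sharp
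\]
is zero. In particular, $u^r\geq-1/r$ implies $u\equiv0$.
\end{theorem}

The size of the constants reflects the zeroth-order coefficient $(1+ru^r)/r^2$ in the equation for $u^\theta$, which loses its sign under stronger inflow. A threshold on the inflow also appears in a recent Liouville theorem for cones~\cite{Cone}. The bound $u^r\geq-M/r$ is invariant under the scaling $u\mapsto\lambda u(\lambda\,\cdot)$, so a large constant cannot be scaled away. Theorem~\ref{thm:CW} thus leaves open whether this bound forces $u\equiv0$ for every $M$.

\subsection{Main results}

Our first theorem answers this question, and also goes beyond the scale-invariant rate.

\begin{theorem}\label{thm:radial}
Let $u$ be an axisymmetric D-solution. Suppose that for some $M\in[0,\infty)$ one of the following holds in $\{r>0\}$:
\begin{enumerate}
\item[(a)] $u^r\geq-Mr^{-1}-rV$, where $0\leq V\in L^{3/2}(\R^3)$;
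\item[(b)] $u^r\geq-M|x|^{-4/5}$;
\item[(c)] $u^r\leq Mr^{-1}$.
\end{enumerate}
Then $u\equiv0$.
\end{theorem}

Part (a) removes both smallness conditions from Theorem~\ref{thm:CW}. Part (c) is much easier and is included to cover both signs. Our second theorem concerns the azimuthal vorticity $\omega^\theta=\p_zu^r-\p_ru^z$.

\begin{theorem}\label{thm:vorticity}
Let $u$ be an axisymmetric D-solution. If $r^{9/5}\omega^\theta$ is bounded from below, or bounded from above, then $u\equiv0$. In particular, $u\equiv0$ if $\omega^\theta$ does not change sign outside some cylinder $\{r\leq r_0\}$.
\end{theorem}

The scale-invariant exponents are $1$ for the velocity and $2$ for the vorticity, so Theorems~\ref{thm:radial}(b) and~\ref{thm:vorticity} each gain a power $1/5$.

\begin{remark}
We do not solve the axisymmetric Liouville problem without an extra hypothesis, and we do not claim that the exponents $4/5$ and $9/5$ are optimal. The criteria in \cite{Wang,Zhao} allow slower decay, but they bound both signs of every component.
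\end{remark}

Theorem~\ref{thm:radial} rests on a formula that holds for all axisymmetric D-solutions. Denote the meridional velocity and its stream function by
\[
b=u^re_r+u^ze_z,\qquad \psi(r,z)=\int_0^r s\,u^z(s,z)\,ds .
\]
Fix a nonincreasing $\eta_0\in C^\infty(\R)$ with $\eta_0=1$ on $(-\infty,1]$ and $\eta_0=0$ on $[2,\infty)$. For $R\geq1$ put
\[
\eta(r)=\eta_0(r/R),\qquad \kappa(r)=\frac{\eta'(r)}{r},\qquad A_R=\{x\in\R^3:R<r<2R\}.
\]

\begin{theorem}[Meridional flux formula]\label{thm:flux}
Every axisymmetric D-solution satisfies
\begin{equation}\label{eq:flux}
\int_{\R^3}|\nabla u|^2\,dx
=\lim_{R\to\infty}\int_{A_R}u^r\Bigl(\frac12\eta'|b|^2+\kappa'\psi u^z\Bigr)dx .
\end{equation}
Moreover, with a universal constant $C_0$ and $f_-=\max\{-f,0\}$,
\begin{equation}\label{eq:inflow}
\int_{\R^3}|\nabla u|^2\,dx
\leq C_0\liminf_{R\to\infty}\frac1R\int_{A_R}(u^r)_-\Bigl(|b|^2+\frac{\psi^2}{R^4}\Bigr)dx .
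\end{equation}
\end{theorem}

\subsection{Applications of main results}

Neither the swirl nor the pressure appears on the right of \eqref{eq:flux}. As a result, the classical decay rates $2/3$ and $5/3$ need only be imposed on the meridional flow.

\begin{corollary}\label{cor:meridional}
An axisymmetric D-solution is zero if one of the following holds:
\begin{enumerate}
\item[(i)] $\liminf_{R\to\infty}R^{-1}\int_{\{r<R\}}|b|^3\,dx=0$;
\item[(ii)] $|b(x)|=o(|x|^{-2/3})$ as $|x|\to\infty$;
\item[(iii)] $|\omega^\theta(x)|=o(|x|^{-5/3})$ as $|x|\to\infty$.
\end{enumerate}
\end{corollary}

\subsection{Key ideas and outline of the proof}

We have to show that no energy enters through large cylinders. The total head pressure $\frac12|u|^2+p$ is nonpositive, so in the usual energy identity it is the \emph{outflow} that has the bad sign. A bound on the inflow says nothing directly about that term. We therefore rewrite the flux.

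\emph{Step 1: integrability along the axis.} The maximum principle for the head pressure, which goes back to Gilbarg and Weinberger~\cite{GW}, gives $|u|^2\leq2|p|$. As in Korobkov, Pileckas, and Russo~\cite{KPR}, we use the div-curl estimate $\nabla^2p\in L^1$ to integrate $p$ along vertical lines. This allows us to work on infinite cylinders.

\emph{Step 2: removal of the swirl and the pressure.} We combine the head-pressure equation with the equation for $(ru^\theta)^2$. The two radial weights are matched so that the swirl cancels from the convective flux. The axial momentum equation then removes the pressure.

\emph{Step 3: the sign of the flux.} In \eqref{eq:flux} the outflow of kinetic energy has the good sign. It absorbs the outflow part of the second term, up to a multiple of $\psi^2(u^r)_+$. Since $\psi^2u^r$ is a $z$-derivative, this remainder can be exchanged for $\psi^2(u^r)_-$. This gives \eqref{eq:inflow}, and Theorem~\ref{thm:radial}(a),(b) follow.

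\emph{Step 4: adjoint subsolutions.} For Theorem~\ref{thm:vorticity} we insert the weight $e^{-\psi/K}$. It is constant along streamlines, and a lower bound on $\omega^\theta$ makes it nearly a subsolution of $\Delta+u\cdot\nabla$. The error is small after averaging over the scale. Pairing the head pressure with the adjoint drift operator is a device of Frehse and R\r{u}\v{z}i\v{c}ka~\cite{FR}, used under a transverse bound in~\cite{GLWX}. Nonlinear functions of the stream function were used as multipliers by Sha, Wang, and Xie~\cite{SWX} for flows in a pipe.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} collects the estimates valid for all axisymmetric D-solutions. Section~\ref{sec:flux} contains the weighted identity and the proof of Theorem~\ref{thm:flux}. Theorems~\ref{thm:radial} and~\ref{thm:vorticity} are proved in Sections~\ref{sec:radial} and~\ref{sec:vorticity}, and Corollary~\ref{cor:meridional} in Section~\ref{sec:app}.

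\subsection{Notation}

We write $x=(x',z)$, $r=|x'|$, and $f_\pm=\max\{\pm f,0\}$. An integral with no domain or measure shown is taken over $\R^3$ with respect to $dx$. Constants $C$ may depend on $u$, $M$, and $\eta_0$, but never on $R$ or on the other cutoff parameters. We set
\[
\Gamma=ru^\theta,\qquad \cL=\p_r^2-\frac1r\p_r+\p_z^2 ,
\]
so that $\Delta=\cL+\frac2r\p_r$ on axisymmetric functions. The shell $A_R$ is divided into the blocks
\[
A_{R,j}=A_R\cap\{jR\leq z<(j+1)R\},\qquad j\in\mathbb Z .
\]

\section{Preliminary estimates}\label{sec:prelim}

From now on $u$ is an axisymmetric D-solution. By \eqref{D} we have $u\in L^6(\R^3)$ and $\int|\nabla u|^2=\int|\omega|^2$. Thus $u\equiv0$ as soon as $\int|\omega|^2=0$.

\subsection{The basic equations}

We use two published results.
\begin{enumerate}
\item[(F1)] After a constant is added to the pressure, $u$, $p$, and all their derivatives tend to zero uniformly as $|x|\to\infty$; see \cite[Theorem X.5.1]{Galdi}.
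\item[(F2)] If $E,B\in L^2(\R^3;\R^3)$, $\divg E=0$, and $\curl B=0$, then $E\cdot B$ belongs to the Hardy space $\mathcal H^1(\R^3)$; see~\cite{CLMS}.
\end{enumerate}
We normalize $p$ as in (F1). It is then axisymmetric.

The functions $\Gamma=x_1u_2-x_2u_1$ and
\begin{equation}\label{eq:psi-mean}
\psi=r^2\int_0^1t\,u_3(tx',z)\,dt
\end{equation}
are smooth in $\R^3$ and vanish on the axis. Incompressibility gives
\begin{equation}\label{eq:psi}
\p_r\psi=ru^z,\qquad \p_z\psi=-ru^r,\qquad u\cdot\nabla\psi=0,\qquad \cL\psi=-r\omega^\theta .
\end{equation}
The azimuthal component of \eqref{NS} reads $\cL\Gamma=u\cdot\nabla\Gamma$. Hence
\begin{equation}\label{eq:Gamma}
\Bigl(\Delta-\frac2r\p_r-u\cdot\nabla\Bigr)\frac{\Gamma^2}{2}=|\nabla\Gamma|^2 .
\end{equation}
The negative of the total head pressure, $\Phi=-p-\frac12|u|^2$, satisfies
\begin{equation}\label{eq:Phi}
-\Delta\Phi+u\cdot\nabla\Phi=|\omega|^2 .
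\end{equation}
Since $\Phi\to0$ at infinity, the maximum principle yields
\begin{equation}\label{eq:sign}
\Phi\geq0,\qquad \Phi+\tfrac12|u|^2=|p| .
\end{equation}

\subsection{Estimates on infinite cylinders}

\begin{lemma}\label{lem:pressure}
There is a bounded nonincreasing function $\varepsilon$ on $[0,\infty)$, tending to zero at infinity, such that for all $r>0$ and $R\geq1$,
\begin{gather}
\int_\R|p(r,z)|\,dz\leq\varepsilon(r),\qquad \int_\R\psi(r,z)^2\,dz\leq Cr^4,\label{eq:line}\\
\sum_{j\in\mathbb Z}\sup_{A_{R,j}}|u|^2\leq\frac{4\varepsilon(R)}{R}.\label{eq:blocks}
\end{gather}
Moreover, for every $\beta>0$,
\begin{equation}\label{eq:small}
\lim_{R\to\infty}R^{-\beta}\int_{\{r<2R\}}r^{\beta-2}|p|\,dx=0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal R_i$ be the Riesz transforms. The function $p-\sum\mathcal R_i\mathcal R_j(u_iu_j)$ is harmonic. It is the sum of a function tending to zero and a function in $L^3$, so it is zero. Therefore
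\[
\p_k\p_lp=\mathcal R_k\mathcal R_l\sum_{i}\p_iu\cdot\nabla u_i .
\]
The sum belongs to $\mathcal H^1$ by (F2), and the Riesz transforms are bounded on $\mathcal H^1$. Thus $\nabla^2p\in L^1(\R^3)$. Define
\[
E_\rho(z)=\int_\rho^\infty|\nabla^2p|(r,z)\,r\,dr,\qquad \varepsilon(\rho)=\int_\R E_\rho(z)\,dz .
\]
Then $\varepsilon$ is bounded, nonincreasing, and tends to zero.

In the frame $(e_r,e_\theta,e_z)$, both $r^{-1}\p_rp$ and $\p_r\p_zp$ are entries of $\nabla^2p$. Integrating in $r$ from infinity and using (F1), we obtain
\begin{equation}\label{eq:pointwise}
|p(r,z)|\leq E_r(z),\qquad |\p_zp(r,z)|\leq r^{-1}E_r(z).
\end{equation}
This gives the first bound in \eqref{eq:line}. By \eqref{eq:sign} we have $|u|^2\leq2E_0(z)$, so $\psi^2\leq\frac12r^4E_0(z)$ by \eqref{eq:psi-mean}. This gives the second.

Let $J$ be an interval of length $R$. For $z\in J$ and $r\geq R$, \eqref{eq:pointwise} implies
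\[
|p(r,z)|\leq\frac1R\int_J|p(r,t)|\,dt+\int_J|\p_zp(r,t)|\,dt\leq\frac2R\int_JE_R(t)\,dt .
\]
Summing over the blocks and using \eqref{eq:sign} proves \eqref{eq:blocks}. Finally, the expression in \eqref{eq:small} is at most $2\pi\int_0^2t^{\beta-1}\varepsilon(Rt)\,dt$, which tends to zero by dominated convergence.
\end{proof}

The quantity $2\psi/r^2$ is the mean of $u^z$ over a horizontal disc of radius $r$. By Jensen's inequality, for $1\leq q<\infty$,
\begin{equation}\label{eq:Jensen}
\int_{A_R}|R^{-2}\psi|^q\,dx\leq C_q\int_{\{r<2R\}}|u^z|^q\,dx .
\end{equation}
Combining this with \eqref{eq:sign} and \eqref{eq:small} for $\beta=2$, we get
\begin{equation}\label{eq:L2}
\lim_{R\to\infty}\frac1{R^2}\int_{A_R}\Bigl(|p|+|u|^2+\frac{\psi^2}{R^4}\Bigr)dx=0 .
\end{equation}

\section{The energy flux through large cylinders}\label{sec:flux}

\subsection{A weighted identity}

Besides $\eta$ and $\kappa$ we use, for $L\geq1$, the cutoffs
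\[
h(r)=-\int_r^\infty\frac{\eta'(s)}{s^2}\,ds,\qquad \chi(z)=\eta_0(|z|/L).
\]
The function $R^2h$ is a fixed smooth function of $r/R$, constant for $r\leq R$, and
\begin{equation}\label{eq:h}
r^2h'=\eta',\qquad \tfrac14\eta\leq R^2h\leq\eta .
\end{equation}
Every nonnegative $f\in C^2(\R)$ satisfies $(f')^2\leq2\|f''\|_\infty f$. Applying this to $\chi$, to $-\kappa$, and to $\sigma\in\{\eta,R^2h\}$ gives
\begin{equation}\label{eq:Glaeser}
|\chi'|\leq\frac{C\sqrt\chi}{L},\qquad (\kappa')^2\leq\frac{C|\eta'|}{R^5},\qquad |\sigma'|\leq\frac{C\sqrt\sigma}{R},
\end{equation}
with constants depending only on $\eta_0$. Since $|\nabla\Gamma|\leq2r|\nabla u|$, dominated convergence also shows that
\begin{equation}\label{eq:hGamma}
\int h|\nabla\Gamma|^2\leq4\int_{\{r<2R\}}\frac{r^2}{R^2}|\nabla u|^2\,dx\longrightarrow0\qquad\text{as }R\to\infty .
\end{equation}

\begin{proposition}\label{prop:identity}
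Let $G\in C^\infty(\R)$, and set $g=G(\psi)$ and $w=G'(\psi)$. Then
\begin{equation}\label{eq:identity}
\int\bigl(\eta|\omega|^2-h|\nabla\Gamma|^2\bigr)w\chi=I_1+I_2+I_3+I_4,
\end{equation}
where
\begin{align*}
I_1&=-\int\Phi\Bigl[\Bigl(\cL+\frac2r\p_r\Bigr)(w\eta\chi)+w\eta\chi'u^z\Bigr]\\
&\quad-\int\frac{\Gamma^2}{2}\Bigl[\Bigl(\cL+\frac4r\p_r\Bigr)(wh\chi)+wh\chi'u^z\Bigr],\\
I_2&=\int\bigl(p+(u^z)^2\bigr)g\kappa\chi',\\
I_3&=-\int\nabla u^z\cdot\nabla(g\kappa\chi),\\
I_4&=\int\chi u^r\Bigl(\frac12w\eta'|b|^2+g\kappa'u^z\Bigr).
\end{align*}
\end{proposition}

\begin{proof}
All test functions below are smooth and compactly supported, and $u\cdot\nabla g=u\cdot\nabla w=0$ by \eqref{eq:psi}. Testing \eqref{eq:Phi} with $w\eta\chi$ gives
\begin{equation}\label{eq:test-Phi}
\int|\omega|^2w\eta\chi=-\int\Phi\bigl[\Delta(w\eta\chi)+w\eta\chi'u^z+w\eta'\chi u^r\bigr].
\end{equation}
Next we test \eqref{eq:Gamma} with $wh\chi$. The term $\frac2r\p_r$ contributes nothing on the axis, because $\Gamma$ vanishes there. We obtain
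\begin{equation}\label{eq:test-Gamma}
\int|\nabla\Gamma|^2wh\chi=\int\frac{\Gamma^2}{2}\Bigl[\Bigl(\Delta+\frac2r\p_r\Bigr)(wh\chi)+wh\chi'u^z+wh'\chi u^r\Bigr].
\end{equation}
By \eqref{eq:h}, the swirl cancels from the sum of the radial terms:
\[
\Phi\eta'+\tfrac12\Gamma^2h'=\bigl(\Phi+\tfrac12(u^\theta)^2\bigr)\eta'=-\bigl(p+\tfrac12|b|^2\bigr)\eta' .
\]
Subtracting \eqref{eq:test-Gamma} from \eqref{eq:test-Phi}, we see that the left side of \eqref{eq:identity} equals
\begin{equation}\label{eq:middle}
I_1+\int\bigl(p+\tfrac12|b|^2\bigr)w\eta'\chi u^r .
\end{equation}

It remains to remove the pressure. Put $\xi=g\kappa\chi$. By \eqref{eq:psi} we have $w\eta'u^r=-\kappa\,\p_zg$, and hence
\[
\int p\,w\eta'\chi u^r=\int\xi\,\p_zp+\int p\,g\kappa\chi' .
\]
The axial component of \eqref{NS} is $\p_zp=\Delta u^z-u\cdot\nabla u^z$. Therefore
\[
\int\xi\,\p_zp=-\int\nabla u^z\cdot\nabla\xi+\int g\,u^z\bigl(\kappa'\chi u^r+\kappa\chi'u^z\bigr).
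\]
Inserting these two relations into \eqref{eq:middle} proves \eqref{eq:identity}.
\end{proof}

\subsection{The meridional flux formula}

\begin{proof}[Proof of Theorem~\ref{thm:flux}]
\emph{Step 1: the identity.} Take $G(t)=t$, so that $g=\psi$ and $w=1$, and fix $R$. On $\{r<2R\}$, Lemma~\ref{lem:pressure} and \eqref{eq:sign} show that $p$, $\Phi$, and $\Gamma^2$ are integrable, and that $u$ and $\psi$ belong to $L^2\cap L^\infty$. We may therefore let $L\to\infty$ in \eqref{eq:identity}. All terms containing $\chi'$ or $\chi''$ disappear, and we find
\[
\int\bigl(\eta|\omega|^2-h|\nabla\Gamma|^2\bigr)
=\int_{A_R}u^r\Bigl(\frac12\eta'|b|^2+\kappa'\psi u^z\Bigr)dx+\mathcal E_R,
\]
where
\[
\mathcal E_R=-\int\Phi\Delta\eta-\int\frac{\Gamma^2}2\Bigl(h''+\frac3rh'\Bigr)-\int\nabla u^z\cdot\nabla(\kappa\psi).
\]
These integrands are supported in $\overline{A_R}$, where $|\nabla(\kappa\psi)|\leq CR^{-1}(|b|+R^{-2}|\psi|)$. Hence
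\[
|\mathcal E_R|\leq\frac C{R^2}\int_{A_R}|p|\,dx
+C\|\nabla u\|_{L^2}\Bigl(\frac1{R^2}\int_{A_R}\Bigl(|b|^2+\frac{\psi^2}{R^4}\Bigr)dx\Bigr)^{1/2}.
\]
This tends to zero by \eqref{eq:L2}. Together with \eqref{eq:hGamma}, this proves \eqref{eq:flux}.

\emph{Step 2: the inequality.} In this step the constants depend only on $\eta_0$. By \eqref{eq:Glaeser} and Young's inequality,
\[
|\kappa'\psi u^z|\leq\tfrac12|\eta'||b|^2+CR^{-5}\psi^2 .
\]
Since $\eta'\leq0$, considering the two signs of $u^r$ separately gives
\begin{equation}\label{eq:split}
u^r\Bigl(\frac12\eta'|b|^2+\kappa'\psi u^z\Bigr)
\leq\frac CR(u^r)_-|b|^2+\frac C{R^5}|u^r|\psi^2 .
\end{equation}
For fixed $r$, the function $\psi^2u^r=-(3r)^{-1}\p_z(\psi^3)$ is integrable in $z$, and $\psi\to0$ as $|z|\to\infty$. Its integral is therefore zero, which means that
\[
\int_\R|u^r|\psi^2\,dz=2\int_\R(u^r)_-\psi^2\,dz .
\]
Integrating \eqref{eq:split} over $A_R$ and using \eqref{eq:flux} yields \eqref{eq:inflow}.
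\end{proof}

\section{Rigidity under bounds on the radial velocity}\label{sec:radial}

\begin{proof}[Proof of Theorem~\ref{thm:radial}]
Write
\[
F(R)=\frac1R\int_{A_R}(u^r)_-\Bigl(|b|^2+\frac{\psi^2}{R^4}\Bigr)dx .
\]
By \eqref{eq:inflow}, in cases (a) and (b) it suffices to show that $F(R)\to0$.

\emph{Case (a).} On $A_R$ we have $(u^r)_-\leq M/R+2RV$. H\"older's inequality and \eqref{eq:Jensen} with $q=6$ give
\[
F(R)\leq\frac M{R^2}\int_{A_R}\Bigl(|b|^2+\frac{\psi^2}{R^4}\Bigr)dx+C\|V\|_{L^{3/2}(A_R)}\|u\|_{L^6(\R^3)}^2 .
\]
The first term tends to zero by \eqref{eq:L2}, and the second because $V\in L^{3/2}(\R^3)$.

\emph{Case (b).} We first show that
\begin{equation}\label{eq:psi-sup}
|\psi|\leq CR^{9/7}\qquad\text{on }A_R .
\end{equation}
Fix $r\in(R,2R)$, $z\in\R$, and $\ell>0$. By \eqref{eq:line} there are points $z_1\in[z-\ell,z]$ and $z_2\in[z,z+\ell]$ with $|\psi(r,z_i)|\leq CR^2\ell^{-1/2}$. The hypothesis gives
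\[
\p_z\psi(r,t)=-ru^r(r,t)\leq2MR|t|^{-4/5}.
\]
The integral of $|t|^{-4/5}$ over any interval of length $\ell$ is at most $10\ell^{1/5}$. Hence
\[
\psi(r,z_2)-CR\ell^{1/5}\leq\psi(r,z)\leq\psi(r,z_1)+CR\ell^{1/5}.
\]
The choice $\ell=R^{10/7}$ proves \eqref{eq:psi-sup}.

Now use the variable $s=r^2/2\in I=(R^2/2,2R^2)$. Then $u^z=\p_s\psi$, and the volume element is $2\pi\,ds\,dz$. Let $\|\cdot\|$ be the norm of $L^2(I)$ at fixed $z$. The interpolation inequality
\[
\|\p_s\psi\|^2\leq C\|\psi\|\,\|\p_s^2\psi\|+C|I|^{-2}\|\psi\|^2
\]
and the bound $\|\psi\|\leq CR^{1+9/7}$ give
\begin{equation}\label{eq:slice}
\|u^z\|^2+R^{-4}\|\psi\|^2\leq CR^{9/7}f(z),\qquad
f(z)=R\|\p_su^z\|+R^{-3}\|\psi\| .
\end{equation}
Since $\p_su^z=r^{-1}\p_ru^z$, it follows from \eqref{D} and \eqref{eq:line} that $\|f\|_{L^2(\R)}\leq C$.

On $A_R$ we have $(u^r)_-\leq M\mu(z)$, where $\mu(z)=(R^2+z^2)^{-2/5}$. This function satisfies
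\[
\|\mu\|_{L^2(\R)}=CR^{-3/10},\qquad \|\mu\|_{L^3(\R)}^3=CR^{-7/5}.
\]
Using $(u^r)_-(u^r)^2=(u^r)_-^3$ and \eqref{eq:slice}, we conclude that
\[
F(R)\leq CR\|\mu\|_{L^3}^3+CR^{2/7}\|\mu\|_{L^2}\|f\|_{L^2}
\leq CR^{-2/5}+CR^{-1/70}\longrightarrow0 .
\]

\emph{Case (c).} Take $w=1$ in \eqref{eq:test-Phi} and let $L\to\infty$. Since $0\leq\Phi\leq|p|$ and $\eta'\leq0$,
\[
\int\eta|\omega|^2=-\int\Phi\,(\Delta\eta+\eta'u^r)\leq\frac{C}{R^2}\int_{A_R}|p|\,dx .
\]
The right side tends to zero by \eqref{eq:L2}.
\end{proof}

\section{Rigidity under a bound on the azimuthal vorticity}\label{sec:vorticity}

Reflection in the plane $\{z=0\}$ maps D-solutions to D-solutions and reverses the sign of $\omega^\theta$. We may therefore assume in this section that
\begin{equation}\label{eq:hyp}
\omega^\theta\geq-Mr^{-9/5},\qquad\text{that is,}\qquad \cL\psi\leq Mr^{-4/5},
\end{equation}
for some $M\geq0$.

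\subsection{Approximate subsolutions of the adjoint operator}

\begin{lemma}\label{lem:psi-lower}
Under \eqref{eq:hyp}, $\psi\geq-\frac{25}{24}Mr^{6/5}$ in $\R^3$.
\end{lemma}

\begin{proof}
For $\delta>0$ let $v=\psi+\frac{25}{24}Mr^{6/5}+\delta r^2$. Since $\cL r^2=0$ and $\cL r^{6/5}=-\frac{24}{25}r^{-4/5}$, we have $\cL v\leq0$ in $\{r>0\}$. By \eqref{eq:psi-mean} and dominated convergence, $\psi/r^2\to0$ as $|x|\to\infty$. Thus $v\geq0$ for large $|x|$, and $v=0$ on the axis. If $v$ were negative somewhere, it would attain a negative minimum in the open half-plane $\{r>0\}$. The strong maximum principle would then make $v$ a negative constant, which is impossible. Now let $\delta\to0$.
\end{proof}

For $R\geq1$ we choose
\begin{equation}\label{eq:choice}
K=L=R^{6/5},\qquad G(t)=-Ke^{-t/K},\qquad w=e^{-\psi/K},\qquad g=-Kw .
\end{equation}
We also define
\[
a=\frac{r^2|b|}{K},\qquad
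\Lambda_R=\min\{a,a^{-1}\}+\min\{a,1\}\mathbf 1_{\{K\leq|z|\leq2K\}},
\]
with $\Lambda_R=0$ where $a=0$.

\begin{proposition}\label{prop:w}
Under \eqref{eq:hyp}, the weight $w$ has the following properties.
\begin{enumerate}
\item[(P1)] \textbf{Size.} We have $0<w\leq C$ on $\{r\leq4R\}$, and $w\to1$ pointwise as $R\to\infty$.
\item[(P2)] \textbf{Energy on blocks.} For every $j\in\mathbb Z$,
\[
\int_{A_{R,j}}w|b|^2\,dx\leq CK^2R^{-1}.
\]
\item[(P3)] \textbf{Differential inequality.} For $\sigma\in\{\eta,R^2h\}$, $m\in\{2,4\}$, and $0<r<2R$,
\[
\Bigl(\cL+\frac mr\p_r\Bigr)(w\sigma\chi)+w\sigma\chi'u^z
\geq-\frac{C}{Kr^{4/5}}-\frac{C\Lambda_R}{r^2}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Property (P1) follows from Lemma~\ref{lem:psi-lower}. Since $|\nabla\psi|=r|b|$, the hypothesis \eqref{eq:hyp} gives
\begin{equation}\label{eq:Lw}
|\nabla w|=\frac{wa}{r},\qquad
\cL w=w\Bigl(\frac{|\nabla\psi|^2}{K^2}-\frac{\cL\psi}{K}\Bigr)
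\geq w\Bigl(\frac{a^2}{r^2}-\frac{M}{Kr^{4/5}}\Bigr).
\end{equation}

\emph{Proof of (P2).} Choose an axisymmetric cutoff $0\leq\vartheta\leq1$ that equals $1$ on $A_{R,j}$, is supported in $\{R/2<r<4R,\ |z-jR|<2R\}$, and satisfies $|\nabla^k\vartheta|\leq CR^{-k}$ for $k=1,2$. Multiply the inequality in \eqref{eq:Lw} by $\vartheta$ and move all derivatives onto $\vartheta$. By (P1),
\[
\frac1{K^2}\int\vartheta w\,r^2|b|^2
\leq\int w\Bigl(\Delta+\frac2r\p_r\Bigr)\vartheta+\frac C{R^2}\int\vartheta w\leq CR .
\]
This proves (P2).

\emph{Proof of (P3).} Put $\zeta=\sigma\chi\in[0,1]$. By \eqref{eq:Glaeser} and $K\geq R$,
\[
|\nabla\zeta|\leq\frac{C\sqrt\zeta}{R},\qquad
\Bigl|\Bigl(\cL+\frac mr\p_r\Bigr)\zeta\Bigr|\leq\frac C{R^2},\qquad
|\sigma\chi'u^z|\leq\frac{C\sqrt\zeta\,|b|}{K}=\frac{Ca\sqrt\zeta}{r^2}.
\]
For $r<2R$, the terms $2\nabla w\cdot\nabla\zeta$ and $mr^{-1}\zeta\,\p_rw$ are at most $Cwa\sqrt\zeta\,r^{-2}$ in absolute value. Also $R^{-2}\leq CK^{-1}r^{-4/5}$ there. With $t=a\sqrt\zeta$, the product rule and \eqref{eq:Lw} therefore give
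\[
\Bigl(\cL+\frac mr\p_r\Bigr)(w\zeta)+w\sigma\chi'u^z
\geq w\Bigl(\frac{t^2-C_1t}{r^2}-\frac{C}{Kr^{4/5}}\Bigr)
\]
for a constant $C_1$. We have $(C_1t-t^2)_+\leq C\min\{t,t^{-1}\}$, and we bound this minimum in four regions.
\begin{itemize}
\item If $|z|>2K$, then $t=0$.
\item If $R\leq r<2R$, the minimum is at most $1$, and $r^{-2}\leq K^{-1}r^{-4/5}$.
\item If $r<R$ and $|z|<K$, then $\frac14\leq\zeta\leq1$ by \eqref{eq:h}. The minimum is then at most $2\min\{a,a^{-1}\}$.
\item If $r<R$ and $K\leq|z|\leq2K$, the minimum is at most $\min\{a,1\}$.
\end{itemize}
Together with (P1), this proves (P3).
\end{proof}

The last term in (P3) has the critical weight $r^{-2}$, and a direct estimate at a fixed $R$ loses a logarithm. However, each point contributes at only a few scales, so we average over $R$.

\begin{lemma}\label{lem:average}
Let $B(R)=\int_{\{r<2R\}}r^{-2}|p|\Lambda_R\,dx$. Then $\liminf_{R\to\infty}B(R)=0$.
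\end{lemma}

\begin{proof}
Since $r^{-2}\Lambda_R\leq2|b|/K$, the region $\{r<1\}$ contributes at most $C/K$ to $B(R)$, by \eqref{eq:line}. At a fixed point $x$, the quantity $a$ is a constant multiple of $1/K$. Hence
\[
\int_1^\infty\Lambda_R(x)\,\frac{dR}R\leq\frac56\,(2+\log2)<3 .
\]
Tonelli's theorem and \eqref{eq:line} now give
\[
\int_1^TB(R)\,\frac{dR}R\leq C+6\pi\int_1^{2T}\varepsilon(r)\,\frac{dr}r=o(\log T)
\qquad\text{as }T\to\infty .
\]
As $B\geq0$, the claim follows.
\end{proof}

\subsection{Vanishing of the flux}

\begin{proof}[Proof of Theorem~\ref{thm:vorticity}]
We apply Proposition~\ref{prop:identity} with the choice \eqref{eq:choice}. By (P1), Fatou's lemma, and \eqref{eq:hGamma},
\begin{equation}\label{eq:Fatou}
\int|\omega|^2\leq\liminf_{R\to\infty}\,(I_1+I_2+I_3+I_4).
\end{equation}

\emph{Step 1: the term $I_1$.} On $\{r<2R\}$, \eqref{eq:sign} gives $0\leq\Phi\leq|p|$ and $0\leq R^{-2}\Gamma^2\leq8|p|$. Both factors are nonnegative, so the one-sided bound (P3) applies to both integrals in $I_1$. Thus
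\[
I_1\leq\frac CK\int_{\{r<2R\}}r^{-4/5}|p|\,dx+CB(R).
\]
The first term tends to zero by \eqref{eq:small} with $\beta=6/5$. By Lemma~\ref{lem:average}, $\liminf_{R\to\infty}I_1\leq0$.

\emph{Step 2: the terms $I_2$ and $I_3$.} These integrands are supported in $\overline{A_R}$, where $|g|\leq CK$. Since $|g\kappa\chi'|\leq CR^{-2}$, we get $I_2\to0$ from \eqref{eq:L2}. Next,
\[
|\nabla(g\kappa\chi)|\leq CR^{-1}|b|+CKR^{-3}\mathbf 1_{\{|z|\leq2K\}} .
\]
The norm of the first term in $L^2(A_R)$ tends to zero by \eqref{eq:L2}. The norm of the second is at most $CK^{3/2}R^{-2}=CR^{-1/5}$. Hence $I_3\to0$.

\emph{Step 3: the term $I_4$.} Let $\mathcal J$ be the set of indices $j$ for which $A_{R,j}$ meets $\{|z|\leq2K\}$. It has at most $CK/R$ elements. Put $U_j=\sup_{A_{R,j}}|u|$. Since $|g|=Kw$, property (P2) gives
\[
|I_4|\leq C\sum_{j\in\mathcal J}\Bigl(\frac{U_j}R+\frac K{R^3}\Bigr)\int_{A_{R,j}}w|b|^2\,dx
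\leq\frac{CK^2}{R^2}\sum_{j\in\mathcal J}U_j+\frac{CK^4}{R^5}.
\]
By the Cauchy--Schwarz inequality and \eqref{eq:blocks},
\[
\sum_{j\in\mathcal J}U_j\leq C\Bigl(\frac KR\Bigr)^{1/2}\Bigl(\frac{\varepsilon(R)}R\Bigr)^{1/2}.
\]
Since $K^{5/2}=R^3$, it follows that
\[
|I_4|\leq C\varepsilon(R)^{1/2}+CR^{-1/5}\longrightarrow0 .
\]

The three steps and \eqref{eq:Fatou} give $\int|\omega|^2=0$, so $u\equiv0$. The last assertion of the theorem follows because $\omega$ is bounded, by (F1).
\end{proof}

\section{Applications of the flux formula}\label{sec:app}

\begin{proof}[Proof of Corollary~\ref{cor:meridional}]
By \eqref{eq:inflow}, H\"older's inequality, and \eqref{eq:Jensen} with $q=3$,
\[
\int|\nabla u|^2\leq C\liminf_{R\to\infty}\frac1R\int_{\{r<2R\}}|b|^3\,dx .
\]
This proves the corollary under (i).

Assume (ii) and let $\delta>0$. Outside some ball we have $|b|^3\leq\delta|x|^{-2}$. Since
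\[
\int_{\{r<R\}}|x|^{-2}\,dx=2\pi^2R,
\]
the lower limit in (i) is at most $2\pi^2\delta$. As $\delta$ is arbitrary, (i) holds.

Finally assume (iii). The field $b$ is smooth and tends to zero at infinity. It satisfies $\divg b=0$ and $\curl b=\omega^\theta e_\theta$. The Biot--Savart law therefore gives
\[
|b(x)|\leq\frac1{4\pi}\int_{\R^3}\frac{|\omega^\theta(y)|}{|x-y|^2}\,dy .
\]
Given $\delta>0$, we have $|\omega^\theta(y)|\leq\delta|y|^{-5/3}$ outside some ball. That ball contributes $O(|x|^{-2})$ to the integral. Its complement contributes at most $C\delta|x|^{-2/3}$, with $C$ independent of $\delta$. Hence (ii) holds.
\end{proof}

\end{document}
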